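\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Escaping Saddle Points Without Paying for the Dimension:\\
Two-point Estimators from a Random Start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-point zeroth-order step adds isotropic noise to the iterate. Known guarantees pay for this noise with a factor of the dimension $d$, or of the trace of the Hessian. We show that the noise can instead be made part of a Gaussian initialization. If the Hessian has bounded Frobenius norm, then every randomly initialized gradient method with fixed coefficients can be emulated, up to a small error in each gradient, by a number of function evaluations that is independent of $d$. If the Hessian is also Lipschitz, then $\tilde O(\Lambda^2\Delta^2/\ep^4)$ evaluations find an $\ep$-second-order stationary point. Here $\Lambda$ is the Frobenius bound, $\Delta$ is the expected gap at a Gaussian start of scale at least $\ep/\Lambda$, and the hidden logarithm does not involve $d$. We prove a matching lower bound in high dimension. We also show that no dimension-free bound is possible from a fixed start, or under a Schatten $p$-norm bound with $p>2$. Saddle escape rests on a new dimension-free concentration inequality for the Hessian at a Gaussian point.
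\end{abstract}

\section{Introduction}

Two-point estimators replace the gradient by one finite difference along a random direction \cite{NS}. They are used when gradients are unavailable or too expensive to compute, now including models with billions of parameters \cite{MeZO}. Ren, Tang and Li \cite{RTL} proved that they escape saddle points, reaching an $\ep$-second-order stationary point in $\tilde O(d/\ep^{2.5})$ evaluations. With acceleration, $\tilde O(d/\ep^{1.75})$ evaluations suffice \cite{ZG}. These bounds say nothing until more than $d$ evaluations have been made. Yet two-point methods are most attractive when even $d$ evaluations are out of reach.

The usual way around this is to assume that the Hessian has small trace \cite{MeZO,Yue,Trace,PTJ}. The trace appears for a simple reason. A two-point step is almost entirely isotropic noise, and noise of variance $h$ per coordinate raises the function value by about $\frac h2\operatorname{tr}\nabla^2f$. From a fixed starting point, this cost is unavoidable in the worst case \cite{PTJ}.

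Gradient methods, however, are often started at a random point, which already contains a great deal of isotropic noise. Moreover, evolution strategies have been observed to match gradient-based training while their iterates perform an enormous random walk \cite{Hoy,Dailey}. This suggests the following question.

\begin{center}
\textbf{Can two-point methods reproduce randomly initialized gradient methods, and escape saddle points, at a cost that depends on neither the dimension nor the trace?}
\end{center}

\textbf{Our Contribution.} We show that they can when the Hessian has bounded Frobenius norm. This condition allows the trace to grow like $\sqrt d$. Our method withholds part of the variance of its initial point and lets the noise of its own steps supply that variance later. We prove three results.
\begin{enumerate}
\item Second-order stationary points can be found with $\tilde O(\ep^{-4})$ evaluations in every dimension (Theorem~\ref{thm:main}).
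\item Gradient descent, SGD and momentum methods can be emulated at a dimension-free cost (Theorem~\ref{thm:emul}). The output is the last iterate of the given method, run with slightly perturbed gradients from an \emph{exactly} Gaussian initial point.
\item The first bound is optimal up to logarithms in high dimension. Among Schatten norms, the Frobenius norm is the exact threshold for dimension-free optimization, and the random start is necessary (Theorem~\ref{thm:lower}).
\end{enumerate}
To our knowledge, these are the first dimension-free zeroth-order guarantees for smooth nonconvex functions under a Frobenius bound. Table~\ref{tab} compares them with earlier results.

There are two technical ingredients. The first is a coupling of the algorithm with a hidden trajectory that contains no isotropic step noise. The second is a proof that the Hessian at a Gaussian point concentrates in operator norm, so that negative curvature found by the algorithm is also present along the hidden trajectory.

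\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
& Bounded Hessian quantity & Stationarity & Evaluations\\
\midrule
\cite{NS} & operator norm & first order & $O(d\ep^{-2})$\\
\cite{RTL} & operator norm & second order & $\tilde O(d\ep^{-5/2})$\\
\cite{ZG} & operator norm & second order & $\tilde O(d\ep^{-7/4})$\\
\cite{Yue} & $\sum_i|\lambda_i|^{1/2}$ & second order & $\tilde O(\ep^{-7/4}+d\ep^{-3/2})$\\
\cite{Trace,PTJ} & trace norm & first order & $O(\ep^{-2})$\\
implied by \cite{Trace,PTJ} & Frobenius norm & first order & $O(\sqrt d\,\ep^{-2})$\\
\midrule
Theorem~\ref{thm:main} & Frobenius norm & second order & $\tilde O(\ep^{-4})$\\
Theorem~\ref{thm:lower} (large $d$) & Frobenius norm & first order & $\Omega(\ep^{-4})$\\
\bottomrule
\end{tabular}
\caption{Dependence on $d$ and $\ep$. Second-order results assume a Lipschitz Hessian. The last two rows assume a bounded expected gap at a Gaussian start, which holds for every bounded function.}
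\label{tab}
\end{table}

\textit{Related Work.} Appendix~\ref{app:related} discusses earlier results and the ideas that we borrow.

\section{Problem Setup}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. Algorithms receive exact function values and know the parameters below.

\begin{assumption}[Properties of $f$]\label{as}
The function $f:\R^d\to\R$ is twice differentiable, and:
\begin{enumerate}
\item $\|\nabla^2f(x)\|_F\le\Lambda$ for all $x$;
\item $\|\nabla^2f(x)-\nabla^2f(y)\|\le\rho\|x-y\|$ for all $x,y$;
\item $\E f(x_0)-\inf f\le\Delta$ for $x_0\sim\cN(\bar x,\sigma^2I)$.
\end{enumerate}
\end{assumption}

\begin{definition}
A point $x$ is an $\ep$-second-order stationary point if $\|\nabla f(x)\|<\ep$ and $\lambda_{\min}(\nabla^2f(x))>-\sqrt{\rho\ep}$.
\end{definition}

Throughout, we use
\[
\gamma=\sqrt{\rho\ep},\qquad \kappa=\Lambda/\gamma,\qquad T=\Lambda\Delta/\ep^2 .
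\]
Thus $T$ is the classical iteration bound for gradient descent. We assume $1\le\kappa\le T$, which holds for all small $\ep$.

\begin{definition}[Probe]
A \emph{probe} of a vector $q$ with dither $r>0$ is a pair $(Z,D)$ with $D=\ip qZ+r\xi$, where $Z\sim\cN(0,I)$ and $\xi\sim\cN(0,1)$ are fresh and independent.
\end{definition}

The algorithm adds the dither itself, and computes the inner product by finite differences:
\begin{equation}\label{eq:fd}
\begin{aligned}
\ip{\nabla f(X)}Z&\approx\delta_uf(X;Z):=\frac{f(X+uZ)-f(X-uZ)}{2u},\\
\ip{\nabla^2f(X)z}Z&\approx\frac{\delta_uf(X+uz;Z)-\delta_uf(X;Z)}u .
\end{aligned}
\end{equation}
So a gradient probe is one two-point estimator, and a probe of $\nabla^2f(X)z$ is two. The radius $u$ is taken sufficiently small in terms of $d$ and the known parameters. We analyze exact probes, which Lemma~\ref{lem:fd} justifies.

The state of our algorithms is a center $y\in\R^d$ together with a number $s\ge0$, the variance still withheld.

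\begin{definition}[Move]
A \emph{move} along $q$ takes $m$ probes $(Z_i,D_i)$ of $q$. It chooses $h\in[0,s]$, possibly depending on $D=(D_1,\dots,D_m)$, and updates
\[
y\leftarrow y-\sqrt h\,\frac{\sum_iD_iZ_i}{\|D\|},\qquad s\leftarrow s-h .
\]
\end{definition}

With $m=1$, this is the two-point step $y\leftarrow y-\sqrt h\operatorname{sign}(D)Z$. The parameters of Algorithm~\ref{alg} are listed in \eqref{eq:param}.

\begin{algorithm}[t]
\caption{Two-point descent with withheld variance}\label{alg}
\DontPrintSemicolon
Draw $y_0\sim\cN(\bar x,(\sigma^2-\tau^2)I)$ and set $s_0=\tau^2$\;
\For{$t=0,\dots,N-1$, stopping if $s_t<m\mu^2$}{
Draw $X_t\sim\cN(y_t,s_tI)$ and toss a coin with heads probability $m/(m+1)$\;
\eIf{heads}{
Move along $\nabla f(X_t)$ with one probe, dither $\alpha^2\ep$ and $h=\mu^2$\;
}{
Draw $z_0\sim\cN(0,I)$ and $\hat k$ uniformly from $\{0,\dots,k_*-1\}$\;
\For{$k=0,\dots,\hat k-1$}{
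Take a probe $(Z,D)$ of $\nabla^2f(X_t)z_k$ with dither $\gamma$, and set $z_{k+1}=z_k-\eta DZ$\;}
Move along $\pm\nabla^2f(X_t)z_{\hat k}$ (uniform sign) with $m$ probes, dither $\gamma$ and $h=m\mu^2$\;
}}
Return $X_{\hat t}$ for a uniform $\hat t\in\{0,\dots,N-1\}$ (any point if the loop stopped earlier)\;
\end{algorithm}

\begin{theorem}[Main result]\label{thm:main}
Under Assumption~\ref{as} with $\sigma>0$, Algorithm~\ref{alg} returns an $\ep$-second-order stationary point with probability at least $2/3$. It uses at most
\[
C\left(\frac{\Lambda^2\Delta^2}{\ep^4}\log^2(2\kappa)+\frac{\Delta^2}{\sigma^2\ep^2}\right)
\]
function evaluations, where $C$ is an absolute constant. For every $\sigma\ge0$, running it with a larger initial variance replaces the second term by $\min\{\Delta^2/(\sigma^2\ep^2),\sqrt d\,T\}$.
\end{theorem}

\begin{remark}
If $\sup f-\inf f\le\Delta$, then part 3 of Assumption~\ref{as} holds for every $\sigma$, and the bound is $\tilde O(T^2)$. For example, consider the loss of a two-layer network of width $k$,
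\[
f(w)=\frac1n\sum_{j=1}^n\mathcal L_j\Big(k^{-1/2}\sum_{i=1}^kc_i\,\phi(\ip{w_i}{a_j})\Big).
\]
Suppose $|c_i|,\|a_j\|\le1$, each $\mathcal L_j$ takes values in $[0,1]$, and the first three derivatives of $\mathcal L_j$ and $\phi$ are bounded by $1$. The Hessian of the network output has $k$ diagonal blocks, each of rank at most one and norm at most $k^{-1/2}$. Hence we may take $\Lambda=2$, $\rho=5$ and $\Delta=1$ for every width, although the trace of the Hessian can be of order $\sqrt k$.
\end{remark}

The same moves can follow a prescribed gradient method. Let $\clip_G$ be the projection onto the ball of radius $G$. Fix twice continuously differentiable functions $f_0,\dots,f_{K-1}$ with $L$-Lipschitz gradients, nonzero coefficients $a_t$, and indices $j_t\le t$. Consider the recursion
\begin{equation}\label{eq:method}
x_0\sim\cN(\bar x,\sigma^2I),\qquad
x_{t+1}=x_t-a_t\big(\clip_G\nabla f_t(x_{j_t})+e_t\big).
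\end{equation}
With $e_t=0$, this covers gradient descent, SGD (condition on the minibatches), and gradient descent on a time-varying objective. It covers any fixed-coefficient momentum method that uses $k$ gradients, with $K\le k^2$. Clipping has no effect while gradients are bounded by $G$. Put $R=G\sum_t|a_t|$.

\begin{theorem}[Emulation]\label{thm:emul}
Let $0<\tau\le\sigma$, $0<\ep\le G$ and $\delta>0$. There is an algorithm that uses only two-point estimators and at most
\[
2R^2/\tau^2+4KG^2/\ep^2
\]
evaluations, with the following property. It can be coupled with a process satisfying \eqref{eq:method} so that its output equals $x_K$ with probability at least $1-\delta$, and
\[
(\E\|e_t\|^2)^{1/2}\le5\ep+\tau\big(2\,\E\|\nabla^2f_t(x_{j_t})\|_F^2\big)^{1/2}\qquad\text{for all }t .
\]
In particular, if $\|\nabla^2f_t\|_F\le\Lambda$ and $\tau=\min\{\sigma,\ep/\Lambda\}$, then $(\E\|e_t\|^2)^{1/2}\le7\ep$.
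\end{theorem}

\begin{remark}
Every guarantee for $x_K$ that tolerates gradient errors of this size transfers to the zeroth-order output. For instance, gradient descent with step $a\le2/L$ on a convex $G$-Lipschitz function is nonexpansive. In that case $x_K$ is within $7aK\ep$, in root mean square, of exact gradient descent from $x_0$. The algorithm never learns $x_0$ itself.
\end{remark}

The Schatten $p$-norm of a symmetric matrix is the $\ell_p$ norm of its eigenvalues. For $p=2$ it is the Frobenius norm.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $d\ge2$ and $T\ge C\kappa$ for a large absolute constant $C$. Suppose a randomized algorithm makes $n$ evaluations and, for every $f$ in a class, returns $\hat x$ with $\|\nabla f(\hat x)\|<\ep$ with probability at least $2/3$.
\begin{enumerate}
\item[(a)] For the class in Assumption~\ref{as}, even restricted to convex functions,
\[
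n+1\ge c\min\big\{\Delta^2/(\sigma^2\ep^2),\ \sqrt d\,T,\ d\big\}.
\]
\item[(b)] Replace the Frobenius norm in Assumption~\ref{as} by the Schatten $p$-norm, $2\le p<\infty$. Then, even restricted to functions with $\sup f-\inf f\le\Delta$,
\[
n+1\ge c_p\min\big\{T^2d^{1-2/p},\ (T/\kappa)^2\sqrt{d/\log d},\ d\big\}.
\]
\end{enumerate}
Here $c>0$ is absolute and $c_p>0$ depends only on $p$.
\end{theorem}

Consequently, when $T\ge C\kappa$, $d\ge T^2$ and $d/\log d\ge\kappa^4$, finding either a first-order or a second-order stationary point takes
\[
\tilde\Theta\Big(T^2+\min\big\{\Delta^2/(\sigma^2\ep^2),\ \sqrt d\,T\big\}\Big)
\]
evaluations. The cost grows polynomially with $d$ if $\sigma=0$ or if $p>2$.

\textbf{Comparison to gradient-based methods.} Perturbed gradient descent needs $\tilde O(T)$ gradients \cite{Jin}. For $\sigma\ge\ep/\Lambda$, replacing gradients by function values squares this bound, however large $d$ is.

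\textbf{Comparison to existing zeroth-order methods.} Under Assumption~\ref{as}, the trace-based results \cite{Trace,PTJ} give $O(\sqrt d\,T)$ evaluations for first-order stationarity. For $\sigma\ge\ep/\Lambda$, Theorem~\ref{thm:main} is better once $d\gg T^2$, and it also escapes saddle points. If only $\|\nabla^2f\|\le L$ is known, as in \cite{RTL}, then $\Lambda$ may be $\sqrt d\,L$ and our bound gives no improvement. Theorem~\ref{thm:lower}(b) rules out any dimension-free bound in that setting.

\section{Proof strategy and key challenges}

\subsection{Showing function decrease without a trace term}

\textbf{Challenge.} One step moves $y_t$ by about $\sqrt{hd}$, of which only about $\sqrt h$ is along the gradient. At dimension-free step sizes, $f(y_t)$ can increase by an amount of order $\sqrt d$ over the run.

\textbf{High-level proof outline.} \textbf{(i)} We split each move exactly into a standard Gaussian vector and a scalar multiple of $q$. \textbf{(ii)} We assign all the Gaussian parts, including future ones, to the initial point. Because their variance was withheld, this point has the prescribed law. \textbf{(iii)} What remains is a trajectory that moves only along the probed vectors, and ordinary Taylor expansion applies to it.

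Consider any procedure that starts as Algorithm~\ref{alg} does and makes $N$ moves. Move $t$ has data $q_t,r_t,m_t,h_t$. Put
\[
\bar q_t=\frac{q_t}{\sqrt{\|q_t\|^2+r_t^2}},\qquad x_N=y_N+\sqrt{s_N}\,V,
\]
where $V\sim\cN(0,I)$ is fresh. Let $\cF_t$ contain everything drawn before the $m_t$ probes of move $t$. In particular it determines $q_t$, $r_t$ and $m_t$.

\begin{lemma}[Hidden trajectory]\label{lem:hidden}
On an enlarged probability space there are points $x_0,\dots,x_{N-1}$ such that:
\begin{enumerate}
\item Given $\cF_t$, we have $x_t\sim\cN(y_t,s_tI)$. In particular, $x_0\sim\cN(\bar x,\sigma^2I)$.
\item $x_{t+1}=x_t-\sqrt{h_t}\,(\chi_t-\nu_t)\,\bar q_t$, where $\chi_t=\|D_t\|/\sqrt{\|q_t\|^2+r_t^2}$ and $D_t$ is the vector of probe values in move $t$.
\item Given $\cF_t$, the variable $\chi_t^2$ is chi-squared with $m_t$ degrees of freedom, and $\nu_t\sim\cN(0,1)$ is independent of it.
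\end{enumerate}
\end{lemma}

The algorithm cannot query at $x_t$, which depends on the future. It queries at $X_t$ instead. By part 1, given the state $(y_t,s_t)$, the points $X_t$ and $x_t$ are independent draws from $\cN(y_t,s_tI)$. The Gaussian Poincar\'e inequality therefore gives, conditionally on the state,
\begin{equation}\label{eq:grad}
\E\|\nabla f(X_t)-\nabla f(x_t)\|^2\le2\tau^2\,\E\|\nabla^2f(x_t)\|_F^2 .
\end{equation}
This is where the Frobenius norm enters.

\subsection{Making progress near saddle points}

\textbf{Challenge.} The inner loop finds negative curvature at $X_t$, but the step is taken at $x_t$. These points are at distance of order $\tau\sqrt d$, so the Lipschitz bound on the Hessian is useless on its own. Nor do general matrix fields with our two bounds concentrate. The field $xx^\top/(1+\|x\|^2)$ is Lipschitz and has Frobenius norm at most $1$. Under $\cN(0,\tau^2I)$, its operator-norm distance from its mean tends to $1$ as $d\to\infty$, however small $\tau$ is.

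\textbf{Our solution.} Hessians cannot behave in this way.

\begin{proposition}[Concentration of the Hessian]\label{prop:conc}
Let $f$ satisfy parts 1 and 2 of Assumption~\ref{as}. Let $0<\lambda\le\Lambda$ and $J=\lceil\log_2(2\Lambda/\lambda)\rceil$. If $X\sim\cN(y,sI)$ with $\sqrt s\le\lambda^2/(2000\rho\Lambda J)$, then
\[
\E\big\|\nabla^2f(X)-\E\nabla^2f(X)\big\|^2\le5\lambda^2 .
\]
\end{proposition}

\textbf{High-level proof outline.} \textbf{(i)} We replace a Hessian-vector product by a difference of gradients, whose Jacobian has bounded Frobenius norm. \textbf{(ii)} We apply this difference to a Gaussian vector in the leading eigenspace of the centered Hessian. A rotation of that vector shows that the resulting covariance varies slowly with $X$. \textbf{(iii)} By the Poincar\'e inequality, the leading eigenspace is then nearly constant. Since the centered Hessian has mean zero, this eigenspace must usually be trivial.

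\section{Conclusion}

The noise of a two-point estimator can serve as the randomness of the initial point. Under a Frobenius bound on the Hessian, this makes both the emulation of gradient methods and saddle escape dimension-free, and the resulting rate is optimal up to logarithms. We have assumed exact evaluations, and have not optimized the constants, the radius $u$, or the dependence on the failure probability. It remains open whether the factor $\log^2(2\kappa)$ is needed.

\begin{thebibliography}{99}\small
\bibitem{Ahn} S.~Ahn, A.~Korattikara, M.~Welling. Bayesian posterior sampling via stochastic gradient Fisher scoring. ICML, 2012.
\bibitem{AZ} Z.~Allen-Zhu. Natasha 2: Faster non-convex optimization than SGD. NeurIPS, 2018.
\bibitem{AY} H.~Araki, S.~Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} 81, 1981.
\bibitem{Arj} Y.~Arjevani, Y.~Carmon, J.~Duchi, D.~Foster, A.~Sekhari, K.~Sridharan. Second-order information in non-convex stochastic optimization: Power and limitations. COLT, 2020.
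\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration Inequalities}. Oxford, 2013.
\bibitem{Dailey} R.~Dailey et al. The evolution strategies paradox: Better models from worse perturbations. arXiv:2611.04113.
\bibitem{Eldan} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{GAFA} 23, 2013.
\bibitem{FVP} L.~Flokas, E.-V.~Vlatakis-Gkaragkounis, G.~Piliouras. Efficiently avoiding saddle points with zero order methods: No gradients required. NeurIPS, 2019.
\bibitem{FMZ} Y.~Freund, Y.-A.~Ma, T.~Zhang. When is the convergence time of Langevin algorithms dimension independent? A composite optimization viewpoint. \emph{JMLR} 23, 2022.
\bibitem{Hoy} W.~Hoy, B.~Wang, X.~Pan. Matching accuracy, different geometry: Evolution strategies vs GRPO in LLM post-training. arXiv:2604.01499.
\bibitem{Jin} C.~Jin, R.~Ge, P.~Netrapalli, S.~Kakade, M.~Jordan. How to escape saddle points efficiently. ICML, 2017.
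\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. IHP Probab. Stat.} 49, 2013.
\bibitem{MeZO} S.~Malladi et al. Fine-tuning language models with just forward passes. NeurIPS, 2023.
\bibitem{NS} Y.~Nesterov, V.~Spokoiny. Random gradient-free minimization of convex functions. \emph{Found. Comput. Math.} 17, 2017.
\bibitem{Oja} E.~Oja. Simplified neuron model as a principal component analyzer. \emph{J. Math. Biol.} 15, 1982.
\bibitem{PTJ} Y.~Peng, Z.~Tang, W.~Jia. Lower bounds for smooth nonconvex zeroth-order optimization: The price of determinism under low curvature trace. arXiv:2610.27550.
\bibitem{RTL} Z.~Ren, Y.~Tang, N.~Li. Escaping saddle points in zeroth-order optimization: The power of two-point estimators. ICML, 2023. arXiv:2209.13555.
\bibitem{Trace} Revisiting the dimension dependence of zeroth-order optimization under Hessian trace-norm conditions. arXiv:2612.06907.
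\bibitem{Yue} P.~Yue, L.~Yang, C.~Fang, Z.~Lin. Zeroth-order optimization with weak dimension dependency. COLT, 2023.
\bibitem{ZG} H.~Zhang, B.~Gu. Faster gradient-free methods for escaping saddle points. ICLR, 2023.
\bibitem{ZXG} H.~Zhang, H.~Xiong, B.~Gu. Zeroth-order negative curvature finding: Escaping saddle points without gradients. NeurIPS, 2022.
\end{thebibliography}

\appendix

\section{Related Work}\label{app:related}

\textbf{Saddle point escape with function values.} The methods of \cite{FVP,ZXG} use $\Omega(d)$ evaluations per iteration. Ren, Tang and Li \cite{RTL} showed that two suffice. The total cost in these works, and in \cite{ZG,Yue}, contains a term linear in $d$.

\textbf{Weak dimension dependence.} Malladi et al.\ \cite{MeZO} and Yue et al.\ \cite{Yue} replace $d$ by trace-type quantities. The closest results to ours are \cite{Trace,PTJ}, which give first-order bounds for nonconvex functions under trace conditions. Peng, Tang and Jia \cite{PTJ} also prove a matching lower bound from a fixed start. Like their randomized lower bound, ours reduce evaluations to linear measurements of a random vector, though the hard functions differ. The squared Frobenius norm has appeared as an effective dimension for gradient-based Langevin sampling \cite{FMZ}.

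\textbf{Reusing noise.} Hoy, Wang and Pan \cite{Hoy} describe evolution strategies on linear and quadratic objectives as gradient descent plus diffusion. Reducing injected noise to compensate for gradient noise is familiar in stochastic gradient sampling \cite{Ahn}. Revealing a Gaussian gradually while steering its mean is the idea behind F\"ollmer's drift (see \cite{Lehec}) and stochastic localization \cite{Eldan}. Lemma~\ref{lem:hidden} applies these ideas to the initial point.

\textbf{Negative curvature.} Our inner loop is Oja's iteration \cite{Oja}. Its use with a randomly signed step, and the random choice between gradient and curvature steps, follow \cite{AZ,Arj}.

\section{Proof Roadmap}

Appendix~\ref{app:conc} proves Proposition~\ref{prop:conc}. Appendix~\ref{app:grad} constructs the hidden trajectory and analyzes gradient moves, and Appendix~\ref{app:saddle} analyzes curvature moves. Appendix~\ref{app:main} proves Theorems~\ref{thm:main} and~\ref{thm:emul}. Appendix~\ref{app:lower} proves Theorem~\ref{thm:lower}.

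\paragraph{Parameters.} Algorithm~\ref{alg} uses $\alpha=10^{-3}$, $\iota=\lceil\log_2(2\kappa/\alpha)\rceil$, $R_0=\Delta/(\alpha^2\ep)$, and
\begin{equation}\label{eq:param}
\begin{gathered}
\tau=\min\Big\{\sigma,\frac{\alpha^2\ep}{2000\Lambda\iota}\Big\},\qquad
\mu=\frac{\alpha\tau^2}{R_0},\qquad N=\Big\lceil\frac{R_0}\mu\Big\rceil,\\
m=\Big\lceil\frac{\alpha\gamma}{\rho\mu}\Big\rceil,\qquad
k_*=\big\lceil(30\kappa\iota/\alpha)^2\big\rceil,\qquad \eta=\frac1{10\Lambda\sqrt{k_*}} .
\end{gathered}
\end{equation}
The condition $1\le\kappa\le T$ says that $\ep/\Lambda\le\gamma/\rho\le\Delta/\ep$. Hence $\mu\le\alpha\tau$, and
\begin{equation}\label{eq:facts}
\Lambda\mu\le\alpha^2\ep,\qquad
\ell:=m\mu\in\Big[\frac{\alpha\gamma}\rho,\frac{2\alpha\gamma}\rho\Big],\qquad
m\mu^2\le\frac{\tau^2}2,\qquad N\mu\le2R_0 .
\end{equation}

\paragraph{Notations.} For a random vector or matrix $Y$, put $\|Y\|_{L^2}=(\E\|Y\|_F^2)^{1/2}$. For a symmetric matrix $H$, put $\lambda_-(H)=\max\{0,-\lambda_{\min}(H)\}$.

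\section{Concentration inequalities}\label{app:conc}

We use two known inequalities. The first is the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM}, applied entrywise. If $F$ is a Lipschitz vector- or matrix-valued map and $X\sim\cN(y,sI)$, then
\begin{equation}\label{eq:poin}
\|F(X)-\E F(X)\|_{L^2}^2\le s\,\E\sum_{i=1}^d\|\partial_iF(X)\|_F^2 .
\end{equation}
The second is the Araki--Yamagami inequality \cite{AY}. It states that $\||M|-|M'|\|_F\le\sqrt2\|M-M'\|_F$ for Hilbert--Schmidt operators, where $|M|=(M^*M)^{1/2}$. For square-integrable random vectors $a,b$, apply it to the operators $w\mapsto\ip aw$ and $w\mapsto\ip bw$ from $\R^d$ to $L^2$. This gives
\begin{equation}\label{eq:AY}
\big\|(\E aa^\top)^{1/2}-(\E bb^\top)^{1/2}\big\|_F^2\le2\,\E\|a-b\|^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $\bar H=\E\nabla^2f(X)$, $\varphi(x)=f(x)-\frac12x^\top\bar Hx$ and $A=\nabla^2\varphi$. Then $A$ is $\rho$-Lipschitz, $\|A\|_F\le2\Lambda$ and $\E A(X)=0$.

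For $0\le j\le J$, put $\lambda_j=\lambda(1+j/J)$. Let $n_j(x)$ count the eigenvalues of $A(x)$ whose absolute value exceeds $\lambda_j$, and let $M_j=\E n_j(X)$. We will show that
\begin{equation}\label{eq:decay}
M_{j+1}\le M_j/16\qquad(0\le j<J).
\end{equation}
This suffices. Indeed $M_0\le4\Lambda^2/\lambda^2$ and $16^J\ge16\Lambda^4/\lambda^4$, so
\[
\E\|A(X)\|^2\le4\lambda^2+4\Lambda^2M_J\le5\lambda^2 .
\]
Fix $j$ for the rest of the proof.

\emph{Step 1: a spectral cutoff.} Let $\psi$ be the even function with $\psi(0)=0$ whose derivative on $[0,\infty)$ is the symmetric triangle with base $[\lambda_j,\lambda_{j+1}]$ and height $2J/\lambda$. Then $0\le\psi\le1$. It vanishes exactly on $[-\lambda_j,\lambda_j]$, and equals $1$ outside $[-\lambda_{j+1},\lambda_{j+1}]$.

A triangle centered at zero has a nonnegative Fourier transform. Therefore $\psi'(t)=\int e^{i\omega t}\,d\pi(\omega)$ for a complex measure $\pi$ of total variation at most $4J/\lambda$, and
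\[
\psi(t)=\int\frac{e^{i\omega t}-1}{i\omega}\,d\pi(\omega).
\]
For symmetric matrices, $\|e^{i\omega A}-e^{i\omega A'}\|\le|\omega|\|A-A'\|$. It follows that $P(x):=\psi(A(x))$ is Lipschitz in operator norm with constant $B=4J\rho/\lambda$. Let $\Pi(x)$ be the projection onto the range of $P(x)$. Its rank is $n_j(x)$. Write $\Pi^\perp=I-\Pi$.

\emph{Step 2: a secant in place of the Hessian.} Let $l=\lambda/(10\rho)$. For $v\ne0$, put $\hat v=v/\|v\|$ and
\[
\Gamma(x,v)=\frac{\|v\|}l\big(\nabla\varphi(x+l\hat v)-\nabla\varphi(x)\big)=\int_0^1A(x+tl\hat v)\,v\,dt .
\]
Set $\Gamma(x,0)=0$. For $v\ne0$, the Jacobians are
\[
\partial_x\Gamma=\frac{\|v\|}l\big(\nabla^2f(x+l\hat v)-\nabla^2f(x)\big),\qquad
\partial_v\Gamma=A(x+l\hat v)(I-\hat v\hat v^\top)+\Gamma(x,\hat v)\hat v^\top .
\]
Hence
\begin{equation}\label{eq:secant}
\|\Gamma(x,v)-A(x)v\|\le\frac\lambda{20}\|v\|,\qquad
\|\partial_x\Gamma\|_F\le\frac{2\Lambda}l\|v\|,\qquad
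\|\partial_v\Gamma\|_F\le3\Lambda .
\end{equation}
With $z\sim\cN(0,I)$, define
\[
S(x)=\Big(\E_z\,\Gamma(x,P(x)z)\,\Gamma(x,P(x)z)^\top\Big)^{1/2},\qquad Y(x)=|A(x)|P(x).
\]
Since $A$ and $P$ commute, $Y^2$ is the covariance of $APz$. By \eqref{eq:AY} and \eqref{eq:secant}, the map $S$ is Lipschitz and
\begin{equation}\label{eq:SY}
\|S(x)-Y(x)\|_F^2\le2(\lambda/20)^2\,n_j(x).
\end{equation}

\emph{Step 3: the derivative of $S$.} We claim that wherever $P$ and $S$ are differentiable, and thus almost everywhere,
\begin{equation}\label{eq:dS}
\sum_i\|\partial_iS(x)\|_F^2\le2\,(32J\rho\Lambda/\lambda)^2\,n_j(x).
\end{equation}
Fix such a point $x$ and write $P_i=\partial_iP(x)$. For $w\in\ker P(x)$, the nonnegative function $w^\top P(\cdot)w$ vanishes at $x$, and so does its derivative. Thus $\Pi^\perp P_i\Pi^\perp=0$. If $P(x)=0$, then every $P_i$ and every $\partial_iS(x)$ vanishes, and the claim holds.

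Otherwise, let $P^+$ be the pseudoinverse of $P(x)$, and set
\[
\Omega_i=P^+P_i\Pi^\perp-\Pi^\perp P_iP^+ .
\]
This matrix is antisymmetric, and $P\Omega_i=\Pi P_i\Pi^\perp=P_i\Pi^\perp$. With $\mathbf e_i$ the $i$th basis vector, we obtain
\[
\frac d{dt}\Big|_{t=0}P(x+t\mathbf e_i)\,e^{-t\Omega_i}=P_i\Pi .
\]
The vector $e^{-t\Omega_i}z$ is standard Gaussian, so it may replace $z$ in the definition of $S(x+t\mathbf e_i)$. Apply \eqref{eq:AY} to this coupling, divide by $t^2$ and let $t\to0$. We have $Pz\ne0$ almost surely, and the difference quotients are bounded by a constant times $\|z\|$. Dominated convergence gives
\[
\|\partial_iS(x)\|_F^2\le2\,\E_z\big\|(\partial_x\Gamma)\,\mathbf e_i+(\partial_v\Gamma)\,P_i\Pi z\big\|^2 ,
\]
where the Jacobians are evaluated at $(x,Pz)$.

The matrix with columns $P_i\Pi z$ has operator norm at most $B\|\Pi z\|$, because $\|\sum_iw_iP_i\|\le B\|w\|$. Summing over $i$ and using \eqref{eq:secant}, we get
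\[
\sum_i\|\partial_iS(x)\|_F^2\le2\,(2\Lambda/l+3\Lambda B)^2\,\E_z\|\Pi z\|^2 .
\]
This implies \eqref{eq:dS}.

Put $\bar S=\E S(X)$. By \eqref{eq:poin}, \eqref{eq:SY}, \eqref{eq:dS} and the bound on $s$,
\begin{equation}\label{eq:Yconc}
\|Y(X)-\bar S\|_{L^2}\le\sqrt2\Big(\frac1{20}+\frac{32}{2000}\Big)\lambda\sqrt{M_j}\le\frac\lambda{10}\sqrt{M_j}.
\end{equation}

\emph{Step 4: using the zero mean.} Fix a unit vector $w$. Since $\E A(X)w=0$, \eqref{eq:poin} and \eqref{eq:secant} give
\[
\|A(X)w\|_{L^2}\le\|\Gamma(X,w)-\E\Gamma(X,w)\|_{L^2}+\frac\lambda{20}\le\frac{2\Lambda\sqrt s}l+\frac\lambda{20}\le\frac\lambda{10}.
\]
Also $\|\Pi w\|\le\|Aw\|/\lambda$. Applying these bounds to the columns of $\bar S$ yields $\|\Pi(X)\bar S\|_{L^2}\le\|\bar S\|_F/10$.

On the other hand, $\Pi^\perp Y=0$, so \eqref{eq:Yconc} yields $\|\Pi^\perp(X)\bar S\|_{L^2}\le\lambda\sqrt{M_j}/10$. Adding the two bounds shows that $\|\bar S\|_F\le\lambda\sqrt{M_j}/9$. By \eqref{eq:Yconc} again, $\|Y(X)\|_{L^2}\le\lambda\sqrt{M_j}/4$. Finally, $\|Y(x)\|_F^2\ge\lambda^2n_{j+1}(x)$, which proves \eqref{eq:decay}.
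\end{proof}

\section{Function decrease in the large gradient regime}\label{app:grad}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
Condition on $\cF_t$ and drop the index $t$. In $\R^{d+1}$, let $q^+$ be the unit vector along $(q,r)$. Let $Z_i^+=(Z_i,\xi_i)$ and $\zeta_i=\ip{q^+}{Z_i^+}$. Then $D=\sqrt{\|q\|^2+r^2}\,\zeta$ and $\chi=\|\zeta\|$.

The components $Z_i^\perp=Z_i^+-\zeta_iq^+$ are independent of $\zeta$. So, given $\zeta$, the vector $\sum_i\zeta_iZ_i^\perp/\|\zeta\|$ is standard Gaussian on the orthogonal complement of $q^+$. Draw an independent $\nu\sim\cN(0,1)$, include it in $\cF_{t+1}$, and put
\[
W^+=\nu q^++\sum_i\zeta_iZ_i^\perp/\|\zeta\| .
\]
Then $W^+$ is standard Gaussian and independent of $D$. Its first $d$ coordinates $W$ satisfy
\[
\frac{\sum_iD_iZ_i}{\|D\|}=W+(\chi-\nu)\bar q .
\]

Now define $x_t=x_{t+1}+\sqrt{h_t}(\chi_t-\nu_t)\bar q_t$, working backwards from $x_N$. Parts 2 and 3 hold by construction, and
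\[
x_t-y_t=(x_{t+1}-y_{t+1})-\sqrt{h_t}\,W_t .
\]
Part 1 holds at $t=N$, where $\cF_N$ contains everything drawn before $V$. Suppose it holds at $t+1$. Condition first on $\cF_{t+1}$, and then on $\cF_t$ and $D_t$, which determine $h_t$. For every $a\in\R^d$,
\[
\E\big[e^{i\ip a{x_t-y_t}}\mid\cF_t,D_t\big]=e^{-(s_t-h_t)\|a\|^2/2}\,e^{-h_t\|a\|^2/2}=e^{-s_t\|a\|^2/2}.
\]
This proves part 1 at $t$.
\end{proof}

We apply the lemma to Algorithm~\ref{alg}, taking $h_t=0$ after the loop stops. In Lemmas~\ref{lem:grad} and~\ref{lem:curv}, iteration $t$ is executed, and expectations are conditional on its coin and on the history before $X_t$ is drawn. By \eqref{eq:grad} and \eqref{eq:param},
\begin{equation}\label{eq:close}
\|\nabla f(x_t)-\nabla f(X_t)\|_{L^2}\le\alpha^2\ep .
\end{equation}

\begin{lemma}[Gradient move]\label{lem:grad}
On heads, $\E[f(x_{t+1})-f(x_t)]\le\mu\big(-\tfrac12\E\|\nabla f(X_t)\|+4\alpha^2\ep\big)$.
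\end{lemma}

\begin{proof}
The hidden step is $-\mu\theta\bar q_t$ with $\theta=\chi_t-\nu_t$. The scalar $\theta$ is independent of $\cF_t$, with $\E\theta=\sqrt{2/\pi}$ and $\E\theta^2=2$. Also $\|\bar q_t\|\le1$ and $\ip{\nabla f(X_t)}{\bar q_t}\ge\|\nabla f(X_t)\|-\alpha^2\ep$.

Expand $f$ at $x_t$. Replace $\nabla f(x_t)$ by $\nabla f(X_t)$, using Cauchy--Schwarz and \eqref{eq:close}. This gives
\[
\E[f(x_{t+1})-f(x_t)]\le-\mu\sqrt{2/\pi}\,\big(\E\|\nabla f(X_t)\|-\alpha^2\ep\big)+\sqrt2\,\mu\alpha^2\ep+\Lambda\mu^2 .
\]
The claim follows from $\Lambda\mu\le\alpha^2\ep$.
\end{proof}

\section{Escaping saddle points}\label{app:saddle}

The vector $z_k$ in the inner loop starts with norm of order $\sqrt d$. We therefore track its product with the Hessian, whose initial size is controlled by $\Lambda$.

\begin{lemma}[Curvature search]\label{lem:search}
Condition on $X_t$, and let $H=\nabla^2f(X_t)$. On tails,
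\[
\E[\bar q_t^\top H\bar q_t]\le-\lambda_-(H)/4+\alpha\gamma .
\]
\end{lemma}

\begin{proof}
Write $\lambda_-=\lambda_-(H)$. For the analysis, continue the inner loop to step $k_*$. Put
\[
p_k=Hz_k,\qquad Q_k=\|p_k\|^2+\gamma^2,\qquad U_k=p_k^\top Hp_k/Q_k .
\]
Then $\bar q_t^\top H\bar q_t=U_{\hat k}$. A probe of $p_k$ satisfies $\E[DZ]=p_k$ and
\[
\E[D^2\|HZ\|^2]=Q_k\|H\|_F^2+2\|Hp_k\|^2\le3\Lambda^2Q_k .
\]
Hence
\begin{equation}\label{eq:Q}
\E[Q_{k+1}\mid z_k]\le Q_k\,(1-2\eta U_k+3\eta^2\Lambda^2).
\end{equation}
Take logarithms, apply Jensen's inequality, and sum over $k<k_*$. Since $\E Q_0\le\gamma^2(1+\kappa^2)$ and $3\eta^2\Lambda^2k_*=0.03$, we get
\begin{equation}\label{eq:log}
2\eta k_*\,\E U_{\hat k}\le2\iota-\E\log(Q_{k_*}/\gamma^2).
\end{equation}
The logarithm on the right is nonnegative, and \eqref{eq:param} gives $3\iota/(2\eta k_*)\le\alpha\gamma/2$. This proves the lemma when $\lambda_-<\alpha\gamma$.

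Now suppose $\lambda_-\ge\alpha\gamma$. Let $v$ be a unit vector with $Hv=-\lambda_-v$, and put $\beta=1+\eta\lambda_-$. We can write $z_k=M_kz_0+b_k$, where $(M_k,b_k)$ is independent of $z_0$, and
\[
M_0=I,\qquad M_{k+1}=(I-\eta Z_kZ_k^\top H)M_k .
\]
The calculation behind \eqref{eq:Q}, without dither, gives $\E\|HM_kv\|^2\le e^{0.03}\Lambda^2\beta^{2k}$.

The sequence $\beta^{-k}v^\top M_kv$ is a martingale starting at $1$. Since $\operatorname{Var}(v^\top ZZ^\top a)\le2\|a\|^2$, its variance at time $k_*$ is at most $2e^{0.03}\eta^2\Lambda^2k_*<0.025$. By Chebyshev's inequality, $v^\top M_{k_*}v\ge\beta^{k_*}/2$ with probability at least $0.9$.

Given $(M_{k_*},b_{k_*})$, the variable $v^\top z_{k_*}$ is Gaussian with standard deviation at least $|v^\top M_{k_*}v|$. A Gaussian lies within half a standard deviation of zero with probability less than $0.4$. So $|v^\top z_{k_*}|\ge\beta^{k_*}/4$ with probability at least $1/2$. On this event,
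\[
\log(Q_{k_*}/\gamma^2)\ge2k_*\log\beta-2\log(4/\alpha)\ge\eta k_*\lambda_--2\iota .
\]
Therefore $\E\log(Q_{k_*}/\gamma^2)\ge\eta k_*\lambda_-/2-\iota$. Substituting into \eqref{eq:log} completes the proof.
\end{proof}

\begin{lemma}[Curvature move]\label{lem:curv}
Let $b=\E\lambda_-(\nabla^2f(X_t))$. On tails,
\[
\E[f(x_{t+1})-f(x_t)]\le\ell\Big(-\frac{\alpha\ep\,b}{8\gamma}+26\alpha^2\ep\Big).
\]
\end{lemma}

\begin{proof}
The hidden step is $w=-\ell\theta\bar q_t$ with $\theta=(\chi_t-\nu_t)/\sqrt m$. The scalar $\theta$ is independent of $\cF_t$, and
\[
\E\theta^2=1+\tfrac1m\in[1,2],\qquad \E\theta^4=1+\tfrac8m+\tfrac3{m^2}\le12,\qquad \E|\theta|^3\le5 .
\]
Proposition~\ref{prop:conc} applies with $\lambda=\alpha\gamma$ and $J=\iota$. It gives
\[
\big(\E\|\nabla^2f(x_t)-\nabla^2f(X_t)\|^2\big)^{1/2}\le5\alpha\gamma .
\]
The random sign gives $\E\ip{\nabla f(X_t)}w=0$. Using \eqref{eq:facts}, \eqref{eq:close}, Lemma~\ref{lem:search} and Cauchy--Schwarz, we bound the terms of the Taylor expansion at $x_t$:
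\begin{align*}
\E\ip{\nabla f(x_t)}w&\le\sqrt2\,\ell\alpha^2\ep,\\
\tfrac12\E\,w^\top\nabla^2f(X_t)w&\le\ell^2(-b/8+\alpha\gamma),\\
\tfrac12\E\,w^\top\big(\nabla^2f(x_t)-\nabla^2f(X_t)\big)w&\le9\alpha\gamma\ell^2,\\
\tfrac\rho6\E\|w\|^3&\le2\alpha\gamma\ell^2 .
\end{align*}
Add these bounds and use $\alpha\ep\le\ell\gamma\le2\alpha\ep$.
\end{proof}

\section{Proving the main results}\label{app:main}

\begin{lemma}[Finite differences]\label{lem:fd}
Fix $\delta>0$. Consider Algorithm~\ref{alg}, or any procedure that takes a bounded number of probes of $L$-Lipschitz gradients with a fixed dither. For all small $u$, depending only on $d$, $\delta$ and the known parameters, the run using \eqref{eq:fd} and the run using exact probes can be coupled to agree with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
The first line of \eqref{eq:fd} has error at most $uL\|Z\|^2/2$, with $L=\Lambda$ for Algorithm~\ref{alg}. The quotient in the second line is the average of $Z^\top\nabla^2f(X+auZ+buz)z$ over $(a,b)\in[-1,1]\times[0,1]$. Its error is thus at most $u\rho\|Z\|\|z\|(\|Z\|+\|z\|)$.

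In the exact run,
\[
\|z_{k+1}\|\le(1+\eta\Lambda\|Z_k\|^2)\|z_k\|+\eta\gamma|\xi_k|\|Z_k\| .
\]
So the moments of every $z_k$ are bounded in terms of $d$ and the parameters. The expected sum of all errors along the exact run is therefore $O(u)$, uniformly in $f$.

Two Gaussians of variance $r^2$ whose means differ by $a$ can be coupled to agree except with probability $|a|/r$. Use the same directions in both runs, couple the probe values one at a time, and take a union bound over the first disagreement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} Let $\pi_t$ be the probability that iteration $t$ is executed and $X_t$ is not an $\ep$-second-order stationary point. Put
\[
\mu'=\frac m{m+1}\,\mu=\frac1{m+1}\,\ell\ge\frac\mu2 .
\]
The coin is independent of $X_t$ and of the past. Average Lemmas~\ref{lem:grad} and~\ref{lem:curv} over the coin and apply Markov's inequality:
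\[
\E[f(x_{t+1})-f(x_t)]\le\mu'\ep\,(-\alpha\pi_t/8+30\alpha^2).
\]
By Lemma~\ref{lem:hidden}, $x_0\sim\cN(\bar x,\sigma^2I)$. Hence the left sides sum to at least $-\Delta$, and
\[
\frac1N\sum_{t<N}\pi_t\le240\alpha+\frac{16\Delta}{\alpha\ep R_0}=256\alpha .
\]
Each iteration spends expected variance at most $2\mu^2$, so the run spends at most $2N\mu^2\le4\alpha\tau^2$ in expectation. By \eqref{eq:facts}, it stops early only after spending more than $\tau^2/2$. This has probability at most $8\alpha$. Taking $\delta=\alpha$ in Lemma~\ref{lem:fd}, the total failure probability is at most $265\alpha<1/3$.

\emph{Cost.} Every probe within a move spends variance $\mu^2$. The number of such probes is therefore at most
\[
\frac{\tau^2}{\mu^2}=O\Big(\frac{\Delta^2}{\ep^2\tau^2}\Big)=O\Big(T^2\iota^2+\frac{\Delta^2}{\sigma^2\ep^2}\Big).
\]
Likewise, there are at most $\tau^2/(\ell\mu)=O(T/\kappa)$ curvature searches. Each takes at most $k_*=O(\kappa^2\iota^2)$ probes, for a total of $O(T\kappa\iota^2)\le O(T^2\iota^2)$. Each probe costs at most four evaluations.

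\emph{Small $\sigma$.} Since $\operatorname{tr}\nabla^2f\le\sqrt d\,\Lambda$, adding variance $s$ per coordinate raises the expected value of $f$ by at most $s\sqrt d\,\Lambda/2$. So Assumption~\ref{as} also holds with variance $\sigma^2+\Delta/(\sqrt d\,\Lambda)$ and gap $2\Delta$. Running the algorithm with these values proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emul}]
Start from $(y_0,s_0)$ as in Algorithm~\ref{alg}. At time $t$, draw $X_t\sim\cN(y_t,s_tI)$ and put $g_t=\nabla f_t(X_{j_t})$. Move along $\operatorname{sign}(a_t)g_t$ with dither $\ep$ and
\[
m_t=\Big\lceil\frac{|a_t|GR}{\tau^2}+\frac{G^2}{\ep^2}\Big\rceil,\qquad
\hat G_t=\min\Big\{G,\frac{\|D_t\|}{\sqrt{m_t}}\Big\},\qquad
h_t=\frac{a_t^2\hat G_t^2}{m_t}.
\]
Output $x_K=y_K+\sqrt{s_K}\,V$. Since $h_t\le\tau^2|a_t|G/R$, the withheld variance never runs out. The number of evaluations is $2\sum_tm_t$, which satisfies the stated bound.

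Let $Q_t=\sqrt{\|g_t\|^2+\ep^2}$ and $c_t=\chi_t/\sqrt{m_t}$. By Lemma~\ref{lem:hidden}, $x_0$ has the required law, and
\[
x_{t+1}=x_t-a_t\,\hat G_t\Big(c_t-\frac{\nu_t}{\sqrt{m_t}}\Big)\frac{g_t}{Q_t},\qquad \hat G_t=\min\{G,c_tQ_t\}.
\]
We compare this with \eqref{eq:method} in three steps.
\begin{enumerate}
\item We have $|\hat G_t-\min\{G,Q_t\}|\le G|c_t-1|$ and $\E(c_t-1)^2\le\E(c_t^2-1)^2=2/m_t$. So replacing $\hat G_t(c_t-\nu_t/\sqrt{m_t})$ by $\min\{G,Q_t\}$ costs at most $(2\sqrt2+1)G/\sqrt{m_t}\le4\ep$ in $L^2$.
\item The vector $\min\{G,Q_t\}\,g_t/Q_t$ consists of the first $d$ coordinates of $\clip_G(g_t,\ep)\in\R^{d+1}$. Clipping is $1$-Lipschitz, so this vector is within $\ep$ of $\clip_Gg_t$.
\item By \eqref{eq:grad}, applied to $f_t$ at time $j_t$, replacing $g_t$ by $\nabla f_t(x_{j_t})$ costs at most $\tau(2\E\|\nabla^2f_t(x_{j_t})\|_F^2)^{1/2}$ in $L^2$.
\end{enumerate}
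The sum of these errors is the stated bound on $e_t$. Lemma~\ref{lem:fd} accounts for finite differences.
\end{proof}

\section{Lower bounds}\label{app:lower}

\begin{lemma}[Adaptive measurements]\label{lem:meas}
Let $\xi\sim\cN(0,I_k)$, and suppose an algorithm observes $n\le k$ adaptively chosen linear functionals of $\xi$. Let a unit vector $w$ and a subspace $E$ of dimension $d\ge n$ be determined by its observations and its own randomness. Then $\E\ip\xi w^2\le n+1$. Moreover, the squared norm of the projection of $\xi$ onto $E$ stochastically dominates a chi-squared variable with $d-n$ degrees of freedom.
\end{lemma}

\begin{proof}
Orthonormalize the functionals as they are chosen, and replace any redundant one by a new direction. Let $F$ be their span. By induction, the $n$ observations are independent standard Gaussians, and given them, the projection of $\xi$ onto $F^\perp$ is standard Gaussian. Thus the conditional mean of $\ip\xi w$ has expected square at most $n$, and its conditional variance is at most $1$. For the second claim, project onto $E\cap F^\perp$, which has dimension at least $d-n$.
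\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\bar x=0$ and that $d$ exceeds a large absolute constant, since the bounds are otherwise trivial. Put $R=\Delta/(40\ep)$. Then
\begin{equation}\label{eq:small}
\ep/R=40\Lambda/T,\qquad \ep/R^2=1600\,\rho\,(\kappa/T)^2 .
\end{equation}
Because $T\ge C\kappa$, these are small multiples of $\Lambda$ and $\rho$.

In each part, we construct a random $f$ such that, with probability greater than $1/3$, it lies in the class and $\|\nabla f(\hat x)\|\ge\ep$. The algorithm then fails with probability greater than $1/3$ on some fixed member of the class. Below, $\|\nabla^3f\|$ is the norm of the third derivative as a trilinear form.

\emph{Part (a).} For a large absolute constant $C_1$, let
\[
\tau^2=\max\big\{\sigma^2,\ C_1\Delta/(\Lambda\sqrt d),\ 16R^2/d\big\}.
\]
Suppose $n+1\le R^2/(10\tau^2)$. In particular $\sigma\le R$ and $n\le d$. Draw $\xi\sim\cN(0,I_d)$, put $v=\xi/\sqrt d$, and define
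\[
g(x)=\sqrt{1+\frac{\|x\|^2}{\tau^2d}}-\frac{\ip vx}R,\qquad f(x)=8\ep R\log\big(1+e^{g(x)}\big).
\]
The function $f$ is convex and nonnegative. With probability at least $0.99$, we have $\frac12\le\|v\|\le2$. On this event,
\[
\E f(x_0)\le8\ep R\,(1+\sqrt2+2\sigma/R)\le\Delta .
\]
Since $\tau\sqrt d\ge4R$, we also have $\|\nabla g\|\le3/R$, $0\preceq\nabla^2g\preceq I/(\tau^2d)$ and $\|\nabla^3g\|=O(R^{-3})$. Hence
\[
\|\nabla^2f\|_F=O\Big(\frac\ep R+\frac{\ep R}{\tau^2\sqrt d}\Big),\qquad \|\nabla^3f\|=O\Big(\frac\ep{R^2}\Big).
\]
By \eqref{eq:small} and the choice of $\tau$, the function $f$ satisfies Assumption~\ref{as}.

Each evaluation is determined by one linear functional of $\xi$. By Lemma~\ref{lem:meas} and Markov's inequality, $|\ip\xi{\hat x}|\le R\|\hat x\|/\tau$ with probability at least $0.9$. In that case $g(\hat x)\ge0$, so
\[
\|\nabla f(\hat x)\|\ge4\ep R\,\|\nabla g(\hat x)\|\ge4\ep R\Big(\frac1{2R}-\frac1{4R}\Big)=\ep .
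\]
Thus a successful algorithm has $n+1>R^2/(10\tau^2)$, which is the claim.

\emph{Part (b).} Let $\beta=\sqrt{(\log d)/d}$. For a small constant $c_p'>0$, let
\[
\omega^2=c_p'\min\big\{\Lambda^2d^{1-2/p}/\ep^2,\ \rho/(\ep\beta)\big\}.
\]
Suppose $n+1\le\min\{\omega^2R^2/10,\ d/2\}$. In particular $\omega R\ge1$. Draw $\xi=(a,b)\sim\cN(0,I_{2d})$, and define
\[
g(x)=\frac1{\omega R\sqrt d}\sum_{i=1}^d\big(a_i\cos\omega x_i+b_i\sin\omega x_i\big),\qquad f(x)=4\ep R\sin g(x).
\]
Then $\sup f-\inf f\le\Delta$. Put $\varrho_i=\sqrt{a_i^2+b_i^2}$. With probability at least $0.9$,
\[
\sum_i\varrho_i^2\le4d,\qquad \sum_i\varrho_i^p=O_p(d),\qquad \max_i\varrho_i=O(\sqrt{\log d}).
\]
On this event $\|\nabla g\|\le2/R$. The second and third derivatives of $g$ are diagonal, with entries bounded by $\omega\varrho_i/(R\sqrt d)$ and $\omega^2\varrho_i/(R\sqrt d)$ respectively. Writing $\|\cdot\|_{S_p}$ for the Schatten norm, we obtain
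\[
\|\nabla^2f\|_{S_p}\le16\ep/R+O_p\big(\ep\omega d^{1/p-1/2}\big),\qquad
\|\nabla^3f\|=O\big(\ep/R^2+\ep\omega^2\beta\big).
\]
By \eqref{eq:small} and the choice of $\omega$, the function $f$ lies in the class.

For each $x$, the number $\omega Rg(x)$ is the inner product of $\xi$ with a unit vector. By Lemma~\ref{lem:meas}, $|g(\hat x)|\le1$ with probability at least $0.9$.

Next, $R\sqrt d\,\|\nabla g(\hat x)\|$ is the norm of the projection of $\xi$ onto a $d$-dimensional subspace determined by $\hat x$. This subspace is spanned by the vectors $(-\sin\omega\hat x_i,\cos\omega\hat x_i)$ in the coordinate planes of $(a_i,b_i)$. Since $n\le d/2$, Lemma~\ref{lem:meas} gives $\|\nabla g(\hat x)\|\ge1/(2R)$ with probability at least $0.99$.

On the intersection of these events, $\|\nabla f(\hat x)\|\ge2\ep\cos1>\ep$. Thus a successful algorithm has $n+1>\min\{\omega^2R^2/10,\ d/2\}$. Substituting the values of $\omega$ and $R$ proves the claim.
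\end{proof}

\end{document}
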